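\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Classification of Hamiltonian moment closures for the Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi identity is analyzed for fluid closures of the Vlasov equation that retain all moments through order three or higher. The closure may be any smooth operator, including a gradient-dependent or nonlocal one. In one space dimension, away from a nowhere dense degenerate set, every Hamiltonian closure with $N\geq 4$ moments is a water-bag model whose contour takes values in an $N$-dimensional commutative Frobenius algebra. The dynamics conserves the algebra, and a local closure cannot depend on gradients. No such closure is exact on all local Maxwellians. In two or more dimensions the linearized streaming equations of every Hamiltonian closure of these orders are ill-posed in $L^2$.
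\end{abstract}

\maketitle

\section{Introduction}

The velocity moments of a collisionless plasma obey an infinite hierarchy of fluid equations. This hierarchy inherits a Poisson bracket\cite{KM,Gibbons} from the Vlasov equation. A fluid model keeps finitely many moments and expresses the others through a closure relation. Substituting that relation into the bracket preserves antisymmetry but usually destroys the Jacobi identity. The Hamiltonian closure problem asks for all closures that preserve it. In one space dimension, Perin, Chandre, Morrison, and Tassi\cite{PCMT3} solved the problem for three moments, where the answer contains an arbitrary function. For four moments, solutions have been found by dimensional analysis\cite{PCMT4} and by expansion about symmetric distributions.\cite{CS} For more moments there are examples, built from water-bags,\cite{PCMTN} cold streams,\cite{Zakharov} and derivatives of a delta function.\cite{Burby} Oufar and Chandre\cite{OC} recently restated the general question and showed that the known examples are all polynomial in suitable variables. These studies treat closures that are functions of the moments at a single point, whereas closures used in practice are often nonlocal.\cite{HP}

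This Article solves the one-dimensional problem for every number of moments $N\geq 4$, with an arbitrary smooth operator as the closure. The argument treats the closure as a constraint manifold in the space of all moments and computes how the Poisson tensor acts on the annihilator of its tangent space. A vanishing result in Lie algebra cohomology shows that the action is zero. This forces the derivatives of the distribution to be concentrated at finitely many complex velocities, in any space dimension. In one dimension these velocities and their weights assemble into a Frobenius algebra that is constant in space and time. Proposition~\ref{classification} states the classification. It shows in particular that the polynomial structure observed in Ref.~\onlinecite{OC} is universal. Proposition~\ref{nogo} gives two obstructions to Hamiltonian modeling of warm plasmas.

The models that appear in the classification are not new. They are water-bags and their confluent limits. Pavlov\cite{Pavlov} listed such limits and stated that they exhaust the hydrodynamic reductions of the Benney chain obtained by restricting the moment bracket. That statement concerns reductions that are exact, derivative-free, and equipped with a flat metric. None of these properties is assumed here. Hamiltonian equations with values in a Frobenius algebra have been studied by Strachan and Zuo,\cite{SZ} and the link between such algebras and hydrodynamic brackets goes back to Balinskii and Novikov.\cite{BN} A cohomology group related to the one below, for a different grading of the Hamiltonian vector fields on the plane, was computed by Mohammadzadeh and Fuchs.\cite{MF}

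\section{Hamiltonian moment closures\label{sec:closures}}

Let $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$, let $S=\mathbb{R}[v_1,\dots,v_d]$, and let $S_K\subset S$ denote the polynomials of degree at most $K$. Set $\mathfrak{g}_K=C^\infty(\mathbb{T}^d)\otimes S_K$. The moment fields of order at most $K$ form the space $\mathcal{P}_K=C^\infty(\mathbb{T}^d,S_K^*)$, and $\mathcal{P}_\infty$ denotes the product space of smooth moment fields of all orders. The pairing and the single-particle bracket are
\begin{align*}
\langle P,a\rangle=\int P(x)\big(a(x,\cdot)\big)\,dx,\qquad [a,b]=\partial_xa\cdot\partial_vb-\partial_va\cdot\partial_xb .
\end{align*}
A map between these spaces is smooth if its iterated directional derivatives exist and are jointly continuous.

\begin{definition}\label{def:closure}
A closure of order $K\geq1$ is a smooth map $\Phi:\mathcal{U}\to\mathcal{P}_{2K-1}$, defined on an open set $\mathcal{U}\subset\mathcal{P}_K$, such that $\Phi(P)$ restricts to $P$ on $S_K$. A smooth functional $F$ on $\mathcal{U}$ is regular if $DF(P)\,\delta P=\langle\delta P,\nabla F(P)\rangle$ for a smooth map $\nabla F:\mathcal{U}\to\mathfrak{g}_K$. The closure bracket of two regular functionals is
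\begin{align}
\{F,G\}(P)=\big\langle\Phi(P),[\nabla F(P),\nabla G(P)]\big\rangle.\label{bracket}
\end{align}
The closure is Hamiltonian if some vector space $\mathcal{F}$ of regular functionals contains every $\langle\,\cdot\,,a\rangle$, $a\in\mathfrak{g}_K$, and is a Lie algebra under \eqref{bracket}. It is local if $\Phi(P)(x)$ depends only on the germ of $P$ at $x$, and pointwise if $\Phi(P)(x)$ is a fixed function of $P(x)$.
\end{definition}

\begin{remark}
When $d=1$, write $N=K+1$, $P_k=P(v^k)$, and $\Phi_k=\Phi(P)(v^k)$. Then \eqref{bracket} is the truncated Kupershmidt-Manin bracket of Ref.~\onlinecite{OC}, with closure relations $\Phi_N,\dots,\Phi_{2N-3}$. The usual notion of Hamiltonian closure corresponds to pointwise $\Phi$, with $\mathcal{F}$ the integrals of differential functions. Definition~\ref{def:closure} assumes no symmetry, positivity, or nondegeneracy.
\end{remark}

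Polynomials and velocity derivatives act on $\zeta\in S^*$ by $(q\zeta)(p)=\zeta(qp)$ and $(\partial_{v_j}\zeta)(p)=-\zeta(\partial_{v_j}p)$. Integration by parts in $x$ gives
\begin{align}
\langle f,[a,h]\rangle=\langle[h,f],a\rangle,\qquad [h,f]=\partial_xh\cdot\partial_vf-\partial_vh\cdot\partial_xf.\label{coadjoint}
\end{align}
Thus $\{F,G\}=DF\,X_G$, and Hamilton's equation is
\begin{align}
\partial_tP=X_G(P)=[\nabla G(P),\Phi(P)]\big|_{S_K}.\label{hamilton}
\end{align}
If $K\geq2$ and $G$ is the Vlasov-Poisson energy, Eq.~\eqref{hamilton} is the moment hierarchy with its highest flux supplied by $\Phi$. If $G$ is the kinetic energy $\langle P,|v|^2/2\rangle$ alone, Eq.~\eqref{hamilton} will be called the streaming system.

The model closures in one dimension are the following.

\begin{definition}\label{def:frobenius}
A Frobenius pair $(A,\tau)$ consists of a finite-dimensional commutative unital real algebra $A$, generated by one element, and a linear form $\tau$ on $A$ such that $\tau(1)=0$ and $(a,b)\mapsto\tau(ab)$ is nondegenerate. Each $u\in A$ determines $\mathsf{F}(u)\in\mathbb{R}[v]^*$ by
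\begin{align}
\mathsf{F}(u)(v^k)=\frac{\tau(u^{k+1})}{k+1}.\label{moments}
\end{align}
Let $N=\dim A$ and let $\Pi(u)$ denote the first $N$ of these moments. A Frobenius closure is a pointwise closure $\mathsf{F}\circ\Pi^{-1}$, truncated at order $2N-3$, where $\Pi^{-1}$ is a local inverse of $\Pi$ whose values generate $A$.
\end{definition}

Equation~\eqref{moments} and $\tau(1)=0$ imply
\begin{align}
\big(\partial_v\mathsf{F}(u)\big)(p)=-\tau\big(p(u)\big),\qquad \big(D\mathsf{F}(u)\,\delta u\big)(p)=\tau\big(p(u)\,\delta u\big).\label{dF}
\end{align}
If $u$ is a generator then $1,u,\dots,u^{N-1}$ is a basis, so the second formula shows that $\Pi$ is locally invertible at $u$. For a smooth field $u(x)$ the two formulas give
\begin{align}
[h,\mathsf{F}(u)](p)=-\tau\Big(p(u)\,\frac{d}{dx}h\big(x,u(x)\big)\Big).\label{hF}
\end{align}
The variational derivative of $F$ with respect to $u$, taken relative to $\tau$, is $\delta F/\delta u=(\nabla F)(x,u)$. By Eqs.~\eqref{coadjoint} and \eqref{hF}, the bracket and Hamilton's equation of a Frobenius closure are therefore
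\begin{align}
\{F,G\}=-\int\tau\Big(\frac{\delta F}{\delta u}\,\frac{d}{dx}\frac{\delta G}{\delta u}\Big)dx,\qquad
\partial_tu+\frac{d}{dx}(\nabla G)(x,u)=0.\label{flat}
\end{align}
The bracket has constant coefficients, so every Frobenius closure is Hamiltonian. Its $k$th moment is a homogeneous polynomial of degree $k+1$ in the flat coordinates $u$.

Frobenius pairs can be listed explicitly. The algebra $A$ is a quotient of $\mathbb{R}[v]$, and hence a product of blocks $\mathbb{K}[y]/(y^m)$ with $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$. On each block $\tau(a)=\mathrm{Re}\,\mathrm{Res}_{y=0}(a\,\omega)$, where the one-form $\omega$ has a pole of order exactly $m$. A substitution $y\mapsto y+cy^{j+1}$ removes the term $y^{j-m}dy$ when $0<j<m-1$, without changing more singular terms. After rescaling $y$, this leaves
\begin{align}
\omega=\epsilon\,y^{-1}dy\quad(m=1,\ \epsilon\neq0),\qquad \omega=(\pm y^{-m}+\epsilon\,y^{-1})\,dy\quad(m\geq2),\label{normal}
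\end{align}
with $\epsilon\in\mathbb{K}$. The condition $\tau(1)=0$ says that the numbers $\mathrm{Re}\,\epsilon$ sum to zero. For each $N$ there are thus finitely many families of pairs, each with at most $N-1$ real parameters.

The choice $A=\mathbb{R}^N$ gives the water-bag with contours $u_i$ and jumps $\epsilon_i$. A real block with $m=2$ and $\epsilon=0$ is a cold stream. A single real block gives the one-dimensional ansatz of Ref.~\onlinecite{Burby}. The streaming system of a Frobenius closure is $\partial_tu+u\,\partial_xu=0$. Multiplication by a generator is diagonalizable over $\mathbb{R}$ precisely when $A=\mathbb{R}^N$, so the real water-bags are the only strongly hyperbolic members of the list.

\section{Classification\label{sec:classification}}

This Section shows that the Jacobi identity admits no further solutions once $K\geq3$. The argument begins with an algebraic statement. Let $e_\alpha=e^{i\alpha\cdot x}$ for $\alpha\in\mathbb{Z}^d$, and let $\mathfrak{t}_k$ be the complex span of the functions $e_\alpha p$ with $p\in S$ homogeneous of degree $k$. Set $\mathfrak{t}=\bigoplus_{k\geq0}\mathfrak{t}_k$ and $\mathfrak{t}_+=\bigoplus_{k\geq2}\mathfrak{t}_k$.

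\begin{proposition}\label{cocycle}
Let $s\geq6$. Let $T$ be a skew complex bilinear form on $\mathfrak{t}_+$ that vanishes on $\mathfrak{t}_k\times\mathfrak{t}_n$ unless $k+n=s$, and that satisfies
\begin{align}
T([a,b],c)=T(a,[b,c])-T(b,[a,c]).\label{cyc}
\end{align}
Then $T(a,b)=\Psi([a,b])$ for a linear form $\Psi$ supported on $\mathfrak{t}_{s-1}$.
\end{proposition}

\noindent This allows a Hamiltonian closure to be continued to moments of all orders, and the continuation is severely constrained.

\begin{proposition}\label{extension}
Every Hamiltonian closure of order $K\geq3$ extends to a smooth map $f:\mathcal{U}\to\mathcal{P}_\infty$ with the following properties at each $P\in\mathcal{U}$.
\begin{itemize}
\item[(a)] $Df\,X_G=[\nabla G,f]$ for every regular functional $G$.
\item[(b)] For every real $h\in\mathfrak{t}$ there is an $h^\flat\in\mathfrak{g}_K$ with $[h-h^\flat,f]=0$.
\item[(c)] At each $x$, the $S$-module $M\subset S^*$ generated by all $\partial_{v_j}f$ and $\partial_{x_j}f$ has dimension at most $2d(K+1)^d$.
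\end{itemize}
If $\Phi$ is local then $f$ is local.
\end{proposition}

\noindent In one dimension these properties determine the closure.

\begin{proposition}\label{classification}
Let $d=1$ and let $\Phi$ be a Hamiltonian closure with $N\geq4$ moments. Let $\Omega\subset\mathcal{U}\times\mathbb{T}$ be the set of pairs $(P,x)$ at which the matrix $g_{mn}=(m+n)\Phi_{m+n-1}$, $0\leq m,n<N$, is invertible. (Here $g_{00}=0$.)
\begin{itemize}
\item[(i)] The set $\Omega$ is open and dense.
\item[(ii)] If $I$ is an interval and $\{P\}\times I\subset\Omega$, then $f(P)=\mathsf{F}(u)$ on $I$ for a single $N$-dimensional Frobenius pair and a smooth field of generators $u$.
\item[(iii)] Let $P(t)$ be a smooth solution of Eq.~\eqref{hamilton}, for any regular $G$. Near each $(t_0,x_0)$ with $(P(t_0),x_0)\in\Omega$, the pair in (ii) is independent of $t$, and $u$ can be chosen to solve Eq.~\eqref{flat}.
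\item[(iv)] If $\Phi$ is local, then it coincides with a single Frobenius closure near each point of $\Omega$.
\end{itemize}
Conversely, every Frobenius closure is Hamiltonian.
\end{proposition}

\begin{remark}
For pointwise closures the Jacobi identity is a system of differential equations for the $\Phi_k$, and so passes to limits. Such a closure with $N\geq4$ is therefore Hamiltonian if and only if it is locally Frobenius on a dense open set. The bound $N\geq4$ is sharp, because the three-moment closures of Ref.~\onlinecite{PCMT3} contain an arbitrary function. Locality is needed in (iv), because $\tau$ may be multiplied by a function of the Casimir $\int P_0\,dx$ without affecting the Jacobi identity.
\end{remark}

\noindent The last statement concerns warm plasmas.

\begin{proposition}\label{nogo}
Let $\Phi$ be a Hamiltonian closure of order $K\geq3$.
\begin{itemize}
\item[(i)] Let $d=1$. Suppose that, on an interval, $\Phi(P)$ consists of the moments of a local Maxwellian with density $\rho>0$ and temperature $\Theta>0$. Then $\Theta/\rho^2$ is constant on that interval.
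\item[(ii)] Let $d\geq2$. Each $f(P)(x)$ is a finite combination of point evaluations on $\mathbb{C}^d$ and their derivatives. Moreover, the streaming system linearized about any uniform state in $\mathcal{U}$ with nonzero density admits no estimate $\sup_{0\leq t\leq t_1}\|\delta P(t)\|_{L^2}\leq C\|\delta P(0)\|_{L^2}$ with $t_1>0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{cocycle}]
Let $\xi,\eta\in S$ be linear forms on $\mathbb{R}^d$, and write $\bar\alpha=\xi(\alpha)$. Whenever $j=0$ or $\eta(\alpha)=0$,
\begin{align}
[e_\alpha\xi^k,e_\gamma\xi^m\eta^j]=i(m\bar\alpha-k\bar\gamma)\,e_{\alpha+\gamma}\,\xi^{k+m-1}\eta^j.\label{basic}
\end{align}
Powers of linear forms span the homogeneous polynomials, so $[\mathfrak{t}_k,\mathfrak{t}_n]=\mathfrak{t}_{k+n-1}$ for $k,n\geq2$. All terms of Eq.~\eqref{cyc} have the same total wave vector. We may therefore fix $\sigma\in\mathbb{Z}^d$ and assume $T(e_\alpha p,e_\beta q)=0$ unless $\alpha+\beta=\sigma$. Define
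\begin{align*}
\phi_j(\alpha)=T(e_\alpha\xi^2,e_{\sigma-\alpha}\xi^{s-2-j}\eta^j),\qquad j=0,1,2.
\end{align*}
These are polynomials in $(\xi,\eta)$. It suffices to study them for the dense set of $\xi$ such that $\bar\alpha\neq0$ for all $\alpha\neq0$. We will (A) show that the $\phi_j$ are polynomial along lattice lines, (B) remove $\phi_0$ by a choice of $\Psi$, and (C) show that the remainder of $T$ vanishes.

(A) Fix $j$, put $m=s-3-j\geq1$, and fix a line $\alpha_0+\mathbb{Z}\delta$ with $\delta\neq0$. If $j>0$, assume that $\eta$ vanishes on the line. Let $\alpha,\beta$ lie on the line and let $\gamma=\sigma-\alpha-\beta$. Equation~\eqref{cyc} for the triple $(e_\alpha\xi^2,e_\beta\xi^2,e_\gamma\xi^m\eta^j)$ reads
\begin{align}
(m\bar\beta-2\bar\gamma)\phi_j(\alpha)-(m\bar\alpha-2\bar\gamma)\phi_j(\beta)=2(\bar\alpha-\bar\beta)\,T(e_{\alpha+\beta}\xi^3,e_\gamma\xi^m\eta^j).\label{chord}
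\end{align}
Write $\phi(n)=\phi_j(\alpha_0+n\delta)$ and let $\alpha,\beta$ correspond to $n=\mu\pm\nu$. Dividing Eq.~\eqref{chord} by $-2m\nu\bar\delta$ shows that
\begin{align*}
\frac{\phi(\mu+\nu)+\phi(\mu-\nu)}{2}+(\kappa_0-\kappa\mu)\,\frac{\phi(\mu+\nu)-\phi(\mu-\nu)}{2\nu}
\end{align*}
is independent of $\nu\neq0$, where $\kappa=1+4/m$ and $\kappa_0=(2\bar\sigma-(m+4)\bar\alpha_0)/(m\bar\delta)$. Let $\sum_{r=0}^4c_rn^r$ interpolate $\phi$ at $n=-2,\dots,2$. Compare $\nu=1,2$ at $\mu=0$, and $\nu=\frac12,\frac32$ at $\mu=\pm\frac12$. After taking the sum and difference of the last two conditions, the result is
\begin{align*}
c_2+\kappa_0c_3+5c_4=0,\qquad c_2+\kappa_0c_3+(4-\kappa)c_4=0,\qquad(3-\kappa)c_3+4\kappa_0c_4=0.
\end{align*}
Hence $c_4=0$. If $m\neq2$ then $\kappa\neq3$, and $c_3=c_2=0$ as well. The base point $\alpha_0$ is arbitrary on the line. So $\phi$ is a polynomial of degree at most three, and it is affine if $m\neq2$.

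(B) Let $j=0$, so that $m=s-3\geq3$. On each line, (A) gives $\phi_0(\alpha)=\lambda_1\bar\alpha+2\lambda_2$ for constants $\lambda_1,\lambda_2$. For $\alpha\neq\beta$ on that line, Eq.~\eqref{chord} becomes
\begin{align}
T(e_{\alpha+\beta}\xi^3,e_\gamma\xi^m)=-(\lambda_1\bar\gamma+m\lambda_2).\label{row3}
\end{align}
Choose $\alpha_0$ with $(m+4)\bar\alpha_0\neq2\bar\sigma$ and take $\alpha,\beta=\alpha_0\pm\delta$. Both $\lambda_1\bar\alpha_0+2\lambda_2$ and $\lambda_1(\bar\sigma-2\bar\alpha_0)+m\lambda_2$ are independent of $\delta$, and they determine $\lambda_1,\lambda_2$. The lines through $\alpha_0$ cover $\mathbb{Z}^d$. The same constants therefore apply on the whole lattice.

Now use Eq.~\eqref{cyc} with $a=e_{2\delta}\xi^2$, $b=e_{3\delta}\xi^3$, and $c=e_{\sigma-5\delta}\xi^{s-4}$, where $(s+1)\bar\delta\neq\bar\sigma$. Since $[a,b]=0$, it gives $3\phi_0(2\delta)=2T(e_{3\delta}\xi^3,e_{\sigma-3\delta}\xi^m)$. By Eq.~\eqref{row3} this says $\lambda_1\bar\sigma+s\lambda_2=0$. Thus
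\begin{align*}
\phi_0(\alpha)=\frac{\lambda_1}{s}(s\bar\alpha-2\bar\sigma),\qquad\text{while}\qquad[e_\alpha\xi^2,e_{\sigma-\alpha}\xi^{s-2}]=i(s\bar\alpha-2\bar\sigma)\,e_\sigma\xi^{s-1}.
\end{align*}
For every $\delta$, the product $\lambda_1\xi(\delta)=\phi_0(\delta)-\phi_0(0)$ is a homogeneous polynomial of degree $s$ in $\xi$. It follows that $\lambda_1$ is a homogeneous polynomial of degree $s-1$. This is immediate for $d=1$, and follows from coprimality of the components of $\xi$ for $d\geq2$. There is therefore a linear form $\Psi$, supported on wave vector $\sigma$ and degree $s-1$, with $\Psi(e_\sigma\xi^{s-1})=\lambda_1/(is)$. The form $T-\Psi([\cdot,\cdot])$ still satisfies Eq.~\eqref{cyc}. Replacing $T$ with it, we have $\phi_0\equiv0$.

(C) Let $j\in\{1,2\}$ and suppose that $\phi_0,\dots,\phi_{j-1}$ vanish identically. Then $\phi_j$ is unchanged when a multiple of $\xi$ is added to $\eta$. Given $\delta\neq0$, we may thus assume $\eta(\delta)=0$. Let $\alpha\in\mathbb{Z}\delta$, $\gamma=\sigma-3\alpha$, and $n=s-2-j$. The elements $a=e_\alpha\xi\eta$, $b=e_{2\alpha}\xi^2$, and $c=e_\gamma\xi^n\eta^{j-1}$ satisfy $[a,b]=0$ and
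\begin{align*}
[b,c]=2i(n\bar\alpha-\bar\gamma)\,e_{\sigma-\alpha}\xi^{n+1}\eta^{j-1},\qquad
[a,c]=i\,e_{\sigma-2\alpha}\big((n\bar\alpha-\bar\gamma)\xi^n\eta^j-\eta(\gamma)\xi^{n+1}\eta^{j-1}\big).
\end{align*}
The last term contributes a multiple of $\phi_{j-1}(2\alpha)=0$ to Eq.~\eqref{cyc}. So, with at most one exceptional $\alpha$,
\begin{align*}
2T(e_\alpha\xi\eta,e_{\sigma-\alpha}\xi^{n+1}\eta^{j-1})=\phi_j(2\alpha).
\end{align*}
Differentiating $\phi_{j-1}(\alpha)=0$ with respect to $\xi$ in the direction $\eta$ shows that the left side equals $-(n+1)\phi_j(\alpha)$. By (A), $\phi_j$ is a polynomial on $\mathbb{Z}\delta$. A polynomial with $\phi_j(2\alpha)=-(n+1)\phi_j(\alpha)$ vanishes, as its leading coefficient shows. Since $\delta$ was arbitrary, $\phi_j\equiv0$.

For a fixed linear form $\xi'$, the expression $T(e_\alpha\xi^2,e_{\sigma-\alpha}(\xi')^{s-2})$ is quadratic in $\xi$. Expanding in $\eta=\xi'-\xi$ and using $\phi_0=\phi_1=\phi_2=0$ shows that it is $O(|\xi-\xi'|^3)$. It must vanish, so $T(\mathfrak{t}_2,\cdot)=0$. Equation~\eqref{cyc} and $\mathfrak{t}_{k+1}=[\mathfrak{t}_2,\mathfrak{t}_k]$ now give $T(\mathfrak{t}_k,\cdot)=0$ for all $k\geq2$ by induction.
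\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
We will (A) construct $f$, (B) verify (a) and (b), and (C) bound the dimension of $M$. Functionals and brackets are complexified throughout.

(A) For $a\in\mathfrak{t}$ of degree at most $2K-1$, set $\widehat a=\langle\Phi,a\rangle$. By Eq.~\eqref{bracket}, the identity
\begin{align}
\{\widehat a,\widehat b\}=\widehat{[a,b]}\label{hom}
\end{align}
holds when $a$ and $b$ have degree at most $K$. In particular, all of these $\widehat a$ lie in $\mathcal{F}$. We extend $a\mapsto\widehat a\in\mathcal{F}$ to $\mathfrak{t}$ so that Eq.~\eqref{hom} always holds.

First consider $a\in\mathfrak{t}_k$ and $b\in\mathfrak{t}_n$ with $k,n\geq2$, and induct on $s=k+n$. If $s\leq5$ then $k,n\leq3\leq K$, and there is nothing to prove. If $s\geq6$, fix $P$ and set $T(a,b)=\{\widehat a,\widehat b\}(P)$ in total degree $s$. The Jacobi identity and the induction hypothesis give Eq.~\eqref{cyc}. By Proposition~\ref{cocycle}, $T(a,b)=\Psi_P([a,b])$. If $s\leq2K$, choosing $k,n\leq K$ shows that $\Psi_P(c)=\widehat c(P)$ for all $c\in\mathfrak{t}_{s-1}$. If $s>2K$, we take this equality as the definition of $\widehat c$. Then $\widehat c\in\mathcal{F}$, because $c$ is a finite sum of brackets.

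Next let $c\in\mathfrak{t}_0$ or $c\in\mathfrak{t}_1$. We prove Eq.~\eqref{hom} for the pair $(c,b)$ by induction on the degree $n$ of $b$. It is known for $n\leq3$. For $n\geq4$ we may take $b=[a,a']$ with $a\in\mathfrak{t}_2$ and $a'\in\mathfrak{t}_{n-1}$. Then
\begin{align*}
\{\widehat c,\widehat b\}=\{\widehat{[c,a]},\widehat{a'}\}+\{\widehat a,\widehat{[c,a']}\}=\widehat{[c,b]},
\end{align*}
since each bracket in the middle is covered by the induction hypothesis or by the result on $\mathfrak{t}_+$.

It remains to represent $\widehat a$ as $\langle f,a\rangle$ with $f$ smooth. Suppose this has been done in degree $n$. Let $\xi\neq0$ be a linear form, put $w=f(\xi^n)$, and fix $\beta$ with $\bar\beta\neq0$. Equation~\eqref{basic} gives
\begin{align*}
[e_\sigma\xi^n,\xi^2]-[e_{\sigma-\beta}\xi^n,e_\beta\xi^2]=i(n+2)\bar\beta\,e_\sigma\xi^{n+1}.
\end{align*}
By Eq.~\eqref{hom}, the functionals $\widehat{e_\sigma\xi^{n+1}}$ are therefore represented by
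\begin{align*}
f(\xi^{n+1})=\frac{Dw\,X_{\widehat{\xi^2}}-e_{-\beta}\,Dw\,X_{\widehat{e_\beta\xi^2}}}{i(n+2)\bar\beta}.
\end{align*}
This is a smooth map from $\mathcal{U}$ to $C^\infty(\mathbb{T}^d)$, and it is local if $\Phi$ and $w$ are. Induction defines $f$ in all degrees. It is real because $a\mapsto\widehat a$ commutes with complex conjugation on the elements of degree at most $K$, which generate $\mathfrak{t}$.

(B) For $a,b\in\mathfrak{t}$, Eqs.~\eqref{coadjoint} and \eqref{hom} give $\langle Df\,X_{\widehat b},a\rangle=\{\widehat a,\widehat b\}=\langle[b,f],a\rangle$. Hence
\begin{align}
Df\,X_{\widehat b}=[b,f].\label{equivariant}
\end{align}
By density and continuity this also holds for every $b\in\mathfrak{g}_K$. Since $X_G(P)$ depends on $G$ only through $\nabla G(P)$, property (a) follows. For (b), put $h^\flat=\nabla\widehat h(P)$ and compare (a) for $G=\widehat h$ with Eq.~\eqref{equivariant} for $b=h$.

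Geometrically, $h-h^\flat$ annihilates the tangent space of the constraint manifold $f(\mathcal{U})$, and (b) evaluates the ambient Poisson tensor on it. This is the basic test in the theory of Poisson-Dirac submanifolds.\cite{CF} It was applied to a constraint on the Vlasov phase space in Ref.~\onlinecite{BKMTT}.

(C) Fix a point $x^0$ and filter $M$ by $M_n=\sum_j\big(S_n\,\partial_{v_j}f+S_{n-1}\,\partial_{x_j}f\big)$, with $S_{-1}=0$. By (b), $[h,f](x^0)=[h^\flat,f](x^0)\in M_K$ for every real $h\in\mathfrak{t}$. The choices $h=\sin(x_j-x_j^0)\,v_l^{K+1}$, $h=v_l^{K+1}$, and, for $j\neq l$, $h=v_l^Kv_j$ show that $M_K$ contains
\begin{align*}
v_l^{K+1}\partial_{v_j}f,\qquad v_l^K\partial_{x_l}f,\qquad v_l^K\partial_{x_j}f+Kv_l^{K-1}v_j\,\partial_{x_l}f.
\end{align*}
Multiplying the third element by $v_l$ and using the second gives $v_l^{K+1}\partial_{x_j}f\in M_{K+1}$. Each of the $2d$ generators of the associated graded module is thus annihilated by every $v_l^{K+1}$. This proves (c).
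\end{proof}

\begin{proof}[Proof of Proposition \ref{classification}]
The converse was proved in Section~\ref{sec:closures}. For the other claims, define the rank of $\zeta\in\mathbb{R}[v]^*$ as $\dim S\zeta$. This is the rank of the infinite Hankel matrix $\zeta(v^{m+n})$, so it is lower semicontinuous. If the rank is $r<\infty$, the annihilator of $\zeta$ is generated by a monic polynomial $\chi$ of degree $r$, and the form $\zeta(pq)$ is nondegenerate on $S/(\chi)$. In that case $\zeta$ is a combination of the linearly independent functionals $p\mapsto p^{(k)}(z)$, where $z\in\mathbb{C}$ is a root of $\chi$ and $k$ is less than its multiplicity. Set $\ell=-\partial_vf$, so that $g_{mn}=\ell(v^{m+n})$. We will (A) construct a constant algebra along curves of constant rank, (B) determine the rank, and (C) continue the representation to nearby states.

(A) We claim the following. Let $f_t\in S^*$ be a smooth curve on an interval. Suppose that $\ell_t$ has constant finite rank $r$ and that $\dot f_t$ has finite rank for each $t$. Then $f_t=\mathsf{F}(u(t))$ for one Frobenius pair of dimension $r$ and a smooth curve of generators. (If $r=0$ then $f_t=0$, and we allow $A=0$.)

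The coefficients of $\chi_t$ solve a linear system with an invertible $r\times r$ Hankel matrix, so they are smooth. On a dense open set of $t$ the number of distinct roots is locally constant. There the roots $z_i(t)$ are smooth and have locally constant multiplicities $m_i$. Differentiating the expansion of $\ell_t$ shows that $\dot\ell_t(p)$ involves only the values $p^{(k)}(z_i)$ with $k\leq m_i$. But $\dot\ell_t(p)=\dot f_t(p')$, and $\dot f_t$ has a finite expansion of its own. By linear independence, $\dot f_t(p)$ involves only the values $p^{(k)}(z_i)$ with $k<m_i$. Hence $\chi_t\dot f_t=0$, and by continuity this holds for all $t$. Nondegeneracy gives $\dot f_t=w_t\ell_t$ for a smooth family of polynomials $w_t$ of degree less than $r$.

For $t$-dependent polynomials define the derivation $\mathcal{D}h=\partial_th+w\,\partial_vh$. It satisfies
\begin{align*}
\frac{d}{dt}\ell(h)=\ell(\mathcal{D}h).
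\end{align*}
If $h_t\in(\chi_t)$ for all $t$, applying this to $hp$ with $p$ fixed gives $\ell(p\,\mathcal{D}h)=0$. Thus $\mathcal{D}h\in(\chi_t)$, and $\mathcal{D}$ defines a connection on the bundle of algebras $S/(\chi_t)$. Parallel transport preserves the product, the unit, and $\ell$. It identifies all fibers with one pair $(A,\tau)$, and $\tau(1)=\ell(1)=0$. Let $u(t)$ be the image of $v$. Then $f_t(v^k)=\ell_t(v^{k+1})/(k+1)=\mathsf{F}(u(t))(v^k)$, as claimed. Note also that $\mathsf{F}(u)$ determines the triple $(A,\tau,u)$ up to isomorphism, since by Eq.~\eqref{dF} this triple is $(S/(\chi),\ell,v)$.

By Proposition~\ref{extension}(c), $\ell$ has bounded rank and all elements of $M$ have finite rank. The claim therefore applies, wherever the rank is constant, to two kinds of curves. The first varies $x$ at fixed $P$. The second follows a solution of Eq.~\eqref{hamilton} at fixed $x$, in which case $\dot f=[\nabla G,f]\in M$.

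(B) Fix $P$. Every interval contains a subinterval on which the rank $r$ of $\ell$ is constant, and there $f=\mathsf{F}(u(x))$ by (A). Given a real trigonometric polynomial $c$, Proposition~\ref{extension}(b) provides $h=cv^N-(cv^N)^\flat$ with $[h,f]=0$. By Eq.~\eqref{hF}, $h(x,u(x))$ is a constant element of $A$ on the subinterval. Among $r+1$ linearly independent choices of $c$, some nontrivial combination makes this constant zero. If $r>N$ then $1,u,\dots,u^N$ are independent. The leading coefficient of that combination then vanishes on the subinterval, which is impossible. Thus $r\leq N$, and by lower semicontinuity this bound holds everywhere. It follows that $\Omega$ is exactly the set where $r=N$. Claim (ii) now follows from (A).

The set $\Omega$ is clearly open. To see that it is dense, consider states of the form $P_k=T_k+\varepsilon\exp(\lambda_k\cos x)$, where the $T_k$ are trigonometric polynomials, $\varepsilon>0$, and the $\lambda_k>0$ are rationally independent. These states are dense. Their components satisfy no polynomial relation on any interval. Indeed, such a relation would continue analytically to imaginary $x$, where distinct monomials in the $P_k$ grow at distinct rates. On an interval of constant rank $r<N$, however, Eq.~\eqref{moments} expresses the $N$ functions $P_k$ as polynomials in $r$ variables, which forces a relation. So for these states $r=N$ on a dense set of $x$. This proves (i).

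(C) Let $(P^0,x_0)\in\Omega$ and write $f(P^0)(x_0)=\mathsf{F}(u_0)$. Let $\Pi^{-1}$ be a local inverse through $u_0$ as in Definition~\ref{def:frobenius}, with domain $B$. Say that $(P,x)$ matches if $P(x)\in B$ and $f(P)(x)=\mathsf{F}(\Pi^{-1}P(x))$. Consider a curve in $\Omega$ of either kind described in (A), along which $P(x)\in B$. If one of its points matches, then all do. To see this, use (A) to write $f=\mathsf{F}(u(t))$ along the curve. The matching point identifies the pair with $(A,\tau)$ in such a way that $u=\Pi^{-1}P$ there. The curves $u$ and $\Pi^{-1}P$ have the same image under $\Pi$, which is locally injective on generators. The set where they agree is thus open, closed, and nonempty.

For (iii), apply this observation first in $x$ and then in $t$. It shows that $f=\mathsf{F}(u)$ near $(t_0,x_0)$ with $u=\Pi^{-1}P$. Substituting into $\partial_tf=[\nabla G,f]$ and using Eqs.~\eqref{dF} and \eqref{hF} gives Eq.~\eqref{flat}.

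For (iv), choose a neighborhood $\mathcal{V}\times I\subset\Omega$ of $(P^0,x_0)$ on which $P(x)\in B$, with $I$ an open interval. Let $\theta\in C^\infty(\mathbb{T})$ vanish near $x_0$ and equal $1$ near another point $x_1\in I$. For $P$ close to $P^0$, both $P$ and $\widetilde P=P^0+\theta\,(P-P^0)$ lie in $\mathcal{V}$. Since $f$ is local, $(\widetilde P,x_0)$ matches. Therefore $(\widetilde P,x_1)$ matches, and by locality so does $(P,x_1)$. It follows that $(P,x)$ matches for every $x\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nogo}]
For (i), suppose that $b_0=\partial_x\log(\rho/\sqrt{\Theta})$ is nonzero on a subinterval. Shrink it so that $\ell$ has constant rank $r\leq N$. By the preceding proof, $(A,\tau)$ is constant there, and $\chi$ annihilates both $\ell$ and $\partial_xf$. Let $z=(v-U)/\sqrt{\Theta}$, where $U$ is the mean velocity, and let $\mathbb{E}$ denote the standard Gaussian expectation in $z$. The hypothesis gives
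\begin{align*}
\ell(q)&=\rho\,\Theta^{-1/2}\,\mathbb{E}(zq),&&\deg q\leq2N-2,\\
(\partial_xf)(q)&=\rho\,\mathbb{E}\big((b_0+b_1z+b_2z^2)\,q\big),&&\deg q\leq2N-3,
\end{align*}
for some functions $b_1,b_2$ of $x$. The first formula implies $\mathbb{E}(z^k\chi)=0$ for $1\leq k\leq2N-1-r$. The second, with $q=\chi$, then implies $\mathbb{E}(\chi)=0$. Since $\chi$ is not orthogonal to itself, $r=N$ and $\chi$ is proportional to the $N$th Hermite polynomial in $z$. Let $z_i$ and $\omega_i>0$ be the Gauss-Hermite nodes and weights. By Gauss quadrature, $\ell$ assigns the weight $\rho\,\Theta^{-1/2}\omega_iz_i$ to the $i$th root of $\chi$. These weights are the values of $\tau$ on the primitive idempotents of $A$, so they do not vary with $x$. This contradicts $b_0\neq0$.

For (ii), fix $P$ and $x$, and let $\chi_l$ be the characteristic polynomial of multiplication by $v_l$ on $M$. Choose $j\neq l$. For every $p\in S$,
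\begin{align*}
f\big(\chi_l(v_l)\,\partial_{v_j}p\big)=-\big(\chi_l(v_l)\,\partial_{v_j}f\big)(p)=0.
\end{align*}
Since $\partial_{v_j}$ maps $S$ onto itself, $\chi_l(v_l)f=0$ for each $l$. Thus $f$ factors through $S/(\chi_1(v_1),\dots,\chi_d(v_d))$, which proves the first claim.

Now let $P^0$ be uniform and set $f^0=f(P^0)$. If $\nabla G=v_j$ then $X_G(P^0)=-\partial_{x_j}P^0=0$, so $f^0$ is uniform by Proposition~\ref{extension}(a). Let $n\geq1$ be an integer and let $\zeta=p\,\partial_{v_1}f^0$, with $p$ a complex polynomial. Then $e^{inx_1}\zeta=[e^{inx_1}p/(in),f^0]$. By Eq.~\eqref{equivariant}, this field lies in the image of $Df(P^0)$, and so it is the image of its own restriction to $S_K$. The streaming system is $\partial_tP=-v\cdot\partial_xf(P)|_{S_K}$. Its linearization therefore has the solutions
\begin{align*}
\delta P(t)=e^{inx_1}\big(e^{-intv_1}\partial_{v_1}f^0\big)\big|_{S_K},
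\end{align*}
where the exponential acts on the complexification of the finite-dimensional module $M$. The initial norm does not depend on $n$. The density component is $i\,e^{inx_1}\,nt\,E(nt)$, where $E(t)=f^0(e^{-itv_1})$. By the first claim $E$ is an exponential polynomial, and $E(0)\neq0$. An exponential polynomial that is bounded on $\mathbb{R}$ has constant coefficients, so $tE(t)$ is unbounded. Since $|E|$ is even, it is unbounded for $t>0$. Letting $n\to\infty$ contradicts the estimate.
\end{proof}

\section{Discussion}

In one dimension, retaining the heat flux removes the functional freedom that exists for three moments. A local Hamiltonian closure is specified, on each branch, by the block structure and the residues in Eq.~\eqref{normal}. A nonlocal closure can assign different Frobenius pairs to different states. By Proposition~\ref{classification}(iii), each nondegenerate trajectory nevertheless follows a single Frobenius model. Enlarging the class of trial closures, for instance by fitting a nonlocal operator to kinetic data, therefore produces no new Hamiltonian dynamics. The Hamiltonian itself remains free, as in the modeling strategy of Ref.~\onlinecite{Burby}.

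Proposition~\ref{nogo}(i) applies to every closure computed from a family of distribution functions that contains the local Maxwellians. It shows that such closures, including Grad's,\cite{Grad} violate the Jacobi identity for every $N\geq4$. For the four-moment Gaussian closure this failure was checked directly in Ref.~\onlinecite{CS}. In higher dimensions the obstruction depends only on the fluxes. If a streaming system of order $K\geq3$ is strongly hyperbolic at one uniform state of nonzero density, then no choice of the remaining closure moments makes the bracket \eqref{bracket} Poisson.

Some questions lie outside these results. On the complement of $\Omega$ a one-dimensional closure is determined by continuity, but the analysis does not decide which Frobenius branches can be joined across that set. For $d\geq2$ it gives necessary conditions and not a list. It also assumes a periodic domain, retention of all moments up to a fixed order, and a bracket obtained by substitution. Other Hamiltonian structures, such as the nonlocal brackets of general Benney reductions,\cite{GLR} are not covered by Definition~\ref{def:closure}.

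\section*{Data Availability Statement}
This work produced and used no data.

\end{document}
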